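\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\uv}{\underline v}
\newcommand{\uQ}{\underline Q}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\title{\bf Blow-up of the solutions of the generalized Burgers equation with a source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We study the blow-up of nonnegative solutions of $u_t-u_{xx}+a(u^q)_x=u^p$ with $a>0$ and $1<q<p$. The blow-up rate was known for $q<\frac{p+1}2$. We prove that interior blow-up is of type I in the whole range, with universal bounds, and that bell-shaped solutions blow up at a single point. When $q>\frac{p+1}2$ the singularity is carried by a shock, and the optimal constant in the rate is $q^{1/(p-1)}$ times the constant of the equation $u'=u^p$. Bell-shaped solutions attain this constant, have an explicit one-sided profile, and stay bounded at the blow-up point itself. In higher dimension we obtain the type I estimate for a restricted range of exponents.}

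\tableofcontents

\section{Introduction}

This article deals with the blow-up of nonnegative classical solutions of
\begin{equation}\label{E}
u_t-\Delta u+a\,\partial_{x_1}(u^q)=u^p\qquad\text{in }\Omega\times(0,T),
\end{equation}
where $\Omega$ is a domain of $\R^N$, $a>0$ and $1<q<p$. For $N=1$ and $q=2$ it is the viscous Burgers equation with a source. Levine, Payne, Sacks and Straughan \cite{LPSS} showed that $q<p$ is the condition under which blow-up occurs for the Dirichlet problem in an interval. The singularity was first investigated by Friedman and Lacey \cite{FL} and by Bebernes and Eberly \cite{BE}. A general account is given in \cite[Chapter IV]{QS}.

We shall use throughout the exponents and constants
\begin{equation}\label{exp}
\alpha=\frac1{p-1},\quad \gamma=\frac1{p-q},\quad \beta=\frac{p-q}{p-1},\quad \kappa=\alpha^\alpha,\quad \kappa_*=(q\alpha)^\alpha .
\end{equation}
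The function $\kappa(T-t)^{-\alpha}$ solves \eqref{E}, and blow-up is of {\it type I} if $u\le C(T-t)^{-\alpha}$. The scaling $u\mapsto\ell^{2\alpha}u(\ell x,\ell^2t)$ preserves \eqref{E} exactly when $q=\frac{p+1}2$. For the other values of $q$ it allows us to take $a=1$. If $q<\frac{p+1}2$, large solutions are governed by the {\it Fujita equation}
\begin{equation}\label{Fuj}
u_t-\Delta u=u^p .
\end{equation}
If $q>\frac{p+1}2$, that is $\beta<\frac12$, convection prevails over diffusion, and for $N=1$ the relevant model is the {\it balance law}
\begin{equation}\label{BL}
u_t+(u^q)_x=u^p .
\end{equation}
Its solutions develop shocks, and it has the singular steady state
\[
U(x)=\left(q\gamma/|x|\right)^{\gamma},\qquad x<0 .
\]
Blow-up for \eqref{BL}, including the asymptotic patterns with and without shocks, has been studied by Natalini, Sinestrari and Tesei \cite{NST} and by Jenssen and Sinestrari \cite{JS}.

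In the first regime, the rescaling method of \cite{PQS2} and the Liouville theorem of \cite{Qu} give the following result; see also \cite[Section 38]{QS}.

\medskip\noindent{\bf Theorem A} {\it Let $(N-2)p<N+2$ and $q<\frac{p+1}2$, and set $r=\frac{p-1}2$. There exists $C=C(N,p,q,a)$ such that every nonnegative solution of \eqref{E} satisfies
\begin{equation}\label{univ}
u(x,t)\le C\left(1+t^{-\alpha}+(T-t)^{-\alpha}+\dist(x,\partial\Omega)^{-1/r}\right).
\end{equation}}

The type I estimate of \cite{PR} for solutions increasing in time also requires $q<\frac{p+1}2$. For larger $q$ there are criteria for blow-up, such as this one of Aguirre and Escobedo \cite{AE}.

\medskip\noindent{\bf Theorem B} {\it If $p\le\min\{1+\frac2N,1+\frac{2q}{N+1}\}$, equation \eqref{E} has no positive solution in $\R^N\times(0,\infty)$.}\medskip

To our knowledge, the blow-up rate of general solutions has remained unknown for $q\ge\frac{p+1}2$, and so has the shape of the singularity for $q>\frac{p+1}2$. For the Burgers equation the missing range is $2<p\le3$. We settle these questions in dimension one: the first for all interior blow-up, the second for all bell-shaped solutions on the line. We begin with dominant convection.

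\begin{theorem}\label{T1}
Let $N=1$, $a=1$ and $\frac{p+1}2<q<p$. For all $\epsilon,d>0$ there exists $C=C(p,q,\epsilon,d)$ such that every nonnegative solution of \eqref{E} satisfies
\begin{equation}\label{rate}
u(x,t)\le(\kappa_*+\epsilon)(T-t)^{-\alpha}+C\qquad\text{if }\ \dist(x,\partial\Omega)\ge d\ \text{ and }\ d\le t<T .
\end{equation}
\end{theorem}

No boundary or growth condition is imposed. In the critical case $q=\frac{p+1}2$ all the terms of the equation are of the same order, and the rate follows from a Liouville theorem which holds for every value of $a$.

\begin{theorem}\label{T2}
Let $N=1$ and $1<q<p$.

\noindent 1- For any $a\ge0$, the only bounded nonnegative solution of \eqref{E} in $\R\times\R$ is $u=0$.

\noindent 2- If $q\le\frac{p+1}2$, every nonnegative solution of \eqref{E} satisfies \eqref{univ} with $r=\frac{p-1}2$ and $C=C(p,q,a)$.
\end{theorem}

In higher dimension our answer is only partial.

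\begin{theorem}\label{T3}
Let $N\ge2$, $\frac{p+1}2\le q<p<1+\frac{2q}{N+1}$ and $q\le2$. Then every nonnegative solution of \eqref{E} satisfies \eqref{univ} with $r=p-q$ and $C=C(N,p,q,a)$.
\end{theorem}

The condition $q\le2$ follows from the others if $N\ge3$. We leave open the case of larger $p$ when $N\ge2$, and we do not consider blow-up at the boundary.

We call $u_0$ {\it bell-shaped} if it is continuous and nonnegative on $\R$, tends to $0$ at $\pm\infty$, and is nondecreasing on the left of some point and nonincreasing on its right. A point $x$ is a {\it blow-up point} if $u$ is unbounded in every neighbourhood of $(x,T)$.

\begin{theorem}\label{T4}
Let $1<q<p$, and let $u$ be the solution of \eqref{E} on $\R$ with bell-shaped initial data. Assume that its maximal existence time $T$ is finite.

\noindent 1- There is exactly one blow-up point $x_*$.

\noindent 2- If $q>\frac{p+1}2$ and $a=1$, then, with $y_*=q\gamma\kappa_*^{q-p}$:

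\noindent 2-(i) $\displaystyle\lim_{t\to T}(T-t)^\alpha\|u(\cdot,t)\|_\infty=\kappa_*$;

\noindent 2-(ii) $\displaystyle\lim_{t\to T}(T-t)^\alpha u\big(x_*+y(T-t)^\beta,t\big)$ equals $U(y)$ if $y<-y_*$, and $0$ if $y>-y_*$;

\noindent 2-(iii) the final profile satisfies $u(x,T)\sim U(x-x_*)$ as $x\uparrow x_*$;

\noindent 2-(iv) $u$ is bounded in $[x_*,\infty)\times(0,T)$.
\end{theorem}

Large data do blow up, since $\frac d{dt}\int u\varphi\ge\frac12\int u^p\varphi-C$ for a suitable cut-off function $\varphi$. Hence the constant $\kappa_*=q^\alpha\kappa$ in \eqref{rate} is optimal. For \eqref{Fuj} on the line, $(T-t)^\alpha u(x_*,t)\to\kappa$ at every blow-up point \cite{GK}. Here $u(x_*,t)$ does not even become large: the maximum sits on a shock which reaches $x_*$ only at time $T$.

Theorem \ref{T1} is proved by combining the Bernstein and Keller--Osserman methods with a rescaling in which the diffusion disappears. Such a combination is used in \cite{BV} for the stationary Chipot--Weissler equation; see \cite{ST} for a Bernstein estimate for its parabolic version. In our case the gradient bound has to be one-sided, like those of \cite{Ol,EVZ}, and its constant has to be sharp. Theorem \ref{T2} rests on intersection comparison, as in \cite{PQ}, with travelling waves in place of steady states. The main step in Theorem \ref{T4} is a minimum principle which prevents the top of the solution from flattening. It replaces the auxiliary function of Friedman and McLeod \cite{FM}, which needs a centre of symmetry.

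\section{The blow-up rate when $q>\frac{p+1}2$}

The letters $c$ and $C$ stand for positive constants which may change from line to line. Recall that solutions are smooth where they are positive. In this section $N=1$, $a=1$ and $\frac{p+1}2<q<p$. We set $k=p-q+1$, so that $1<k<q$ and $U'=U^k/q$.

\subsection{A one-sided gradient estimate}

\begin{lemma}\label{Lgrad}
Let $\epsilon>0$ and $0<d\le1$. There exists $C=C(p,q,\epsilon,d)$ such that every nonnegative solution of \eqref{E} in a neighbourhood of $[x_0-d,x_0+d]\times[t_0-d,t_0]$ satisfies
\begin{equation}\label{ole}
u_x\le\left(\tfrac1q+\epsilon\right)u^k+C\qquad\text{at }(x_0,t_0).
\end{equation}
\end{lemma}

\begin{proof}
We take $(x_0,t_0)=(0,0)$ and fix $l>\frac{q+1}{q-1}$. Set $\theta=\frac1q+\frac\epsilon2$, $Z=1+u$, and
\[
h=1+Z-Z^{-1},\qquad A=\Lambda\left[(d^2-x^2)(t+d)\right]^{-l},\qquad \Psi(u,x,t)=\theta Z^k+Ah,
\]
where $\Lambda\ge1$ is to be chosen. Then $Z\le h\le Z+1$, $1\le h'\le2$, $h''=-2Z^{-3}$, and
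\[
A\ge\Lambda,\qquad |A_t|+|A_x|\le CA^{1+1/l},\qquad |A_{xx}|\le CA^{1+2/l}.
\]
Here and below the constants are independent of $\Lambda$. Since $k>1$, it suffices to prove that $J=u_x-\Psi(u,x,t)$ is negative in $(-d,d)\times(-d,0]$.

The function $J$ tends to $-\infty$ at the parabolic boundary. Suppose that it vanishes for a first time at some point. There $u_x>0$, hence $u>0$, and $J_t-J_{xx}+qu^{q-1}J_x\ge0$. Differentiating \eqref{E} and using $u_x=\Psi$, we can write this inequality as
\begin{equation}\label{touch}
\left(q(q-1)u^{q-2}-\Psi_{uu}\right)\Psi^2\le u^{p-1}(p\Psi-u\Psi_u)+2A_xh'\Psi-\left(A_t-A_{xx}+qu^{q-1}A_x\right)h .
\end{equation}

\step{Step 1: the main terms.} We have $Z\Psi_u\ge k\theta Z^k+A(h-1)$ and $\Psi_u+A\le C\Psi/Z$. Therefore
\[
p\Psi-u\Psi_u\le(q-1)\theta Z^k+(p-1)Ah+C\Psi/Z .
\]
Since $p-1<2(q-1)$ and $\Psi^2\ge\theta Z^k(\theta Z^k+2Ah)$, it follows that
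\[
u^{p-1}(p\Psi-u\Psi_u)\le\tfrac{q-1}\theta Z^{q-2}\Psi^2+CZ^{p-2}\Psi .
\]
On the other hand $k<q$ and $1/\theta<q$. Hence there is $c>0$ such that, for $\Lambda$ large and all $u>0$,
\[
q(q-1)u^{q-2}-\Psi_{uu}=q(q-1)u^{q-2}-\theta k(k-1)Z^{k-2}+2AZ^{-3}\ge\left(\tfrac{q-1}\theta+c\right)Z^{q-2}+AZ^{-3}.
\]
Indeed the first term is enough for large $u$, and the last one for bounded $u$.

\step{Step 2: the remainder.} We divide \eqref{touch} by $\Psi$ and use $h\le\Psi/A$ to get
\[
\left(cZ^{q-2}+AZ^{-3}\right)\Psi\le C\left(Z^{p-2}+A^{1/l}Z^{q-1}+A^{1+1/l}\right).
\]
Now $\Psi\ge\theta Z^k+AZ$ and $Z^{q-1}+AZ^{-2}\ge A^{\frac{q-1}{q+1}}$. So the left-hand side is at least
\[
c\left(Z^{p-1}+AZ^{q-1}+A^{1+\frac{q-1}{q+1}}\right).
\]
By the choice of $l$, this is a contradiction if $\Lambda$ is large.
\end{proof}

\subsection{Comparison with an explicit shock}

If $u$ solves \eqref{E} and $M>0$, the function
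\begin{equation}\label{resc}
w(x,t)=M^{-1}u\left(x_0+M^{q-p}x,\ t_0+M^{1-p}t\right)
\end{equation}
solves
\begin{equation}\label{Enu}
w_t-\nu w_{xx}+(w^q)_x=w^p
\end{equation}
with $\nu=M^{p+1-2q}$, which tends to $0$ as $M\to\infty$. For $x<q\gamma$ and $0\le t<q\alpha$ we set
\[
V(x)=\Big(1-\frac x{q\gamma}\Big)^{-\gamma},\qquad m(t)=\Big(1-\frac t{q\alpha}\Big)^{-\alpha},\qquad \sigma(t)=q\gamma\left(1-m(t)^{q-p}\right).
\]
Then $V'=V^k/q$, $(V^q)'=V^p$, $V(\sigma)=m$ and $\sigma'=m^{q-1}$. The last identity is the Rankine--Hugoniot condition, so that
\[
W(x,t)=V(x)\ \text{ if }x<\sigma(t),\qquad W(x,t)=0\ \text{ if }x\ge\sigma(t),
\]
is a weak solution of \eqref{BL}. Its height satisfies $m'=m^p/q$, which accounts for the value of $\kappa_*$. The next lemma is a localized $L^1$ comparison in the manner of \cite{Kr}. It requires no upper bound on the solutions.

\begin{lemma}\label{Lkato}
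Let $0<\tau<q\alpha$, $\nu_j\to0$ and $L_j\to\infty$. Let $w_j\ge0$ solve \eqref{Enu} with $\nu=\nu_j$ in $[-L_j,L_j]\times[0,\tau]$. If $(W-w_j)_+(\cdot,0)\to0$ in $L^1_{loc}(\R)$, then $(W-w_j)_+(\cdot,t)\to0$ in $L^1_{loc}(\R)$, uniformly for $t\in[0,\tau]$.
\end{lemma}

\begin{proof}
Put $z=(V-w_j)_+$, and write $(V^q-w_j^q)_+=Bz$. By convexity we can take $V^{q-1}\le B\le qV^{q-1}$. Since $V''>0$, the function $V$ is a subsolution of \eqref{Enu}, and Kato's inequality gives
\begin{equation}\label{kato}
z_t+(Bz)_x\le\nu_jz_{xx}+pV^{p-1}z
\end{equation}
in the sense of distributions.

The function $\vartheta=q\alpha(1-V^{1-p})$ satisfies $\vartheta'=V^{1-q}$ and $\vartheta(\sigma(t))=t$. Given $L,\delta>0$, let $\psi_1$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-L-1]$ and to $1$ on $[-L,\infty)$. Let $\psi_2$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-\delta]$ and to $0$ on $[0,\infty)$. With $s=qm(\tau)^{q-1}$, set
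\[
\psi(x,t)=\psi_1(x-st)\,\psi_2(\vartheta(x)-t).
\]
This function has compact support in $\{x\le\sigma(t),\ 0\le t\le\tau\}$. On that set $V\le m(\tau)$ and
\[
\psi_t+B\psi_x=\psi_1'\psi_2(B-s)+\psi_1\psi_2'\left(BV^{1-q}-1\right)\le0 .
\]
Testing \eqref{kato} with $\psi$ yields $\frac d{dt}\int z\psi\le C\int z\psi+C\nu_j$. Hence $\int z\psi\to0$ uniformly on $[0,\tau]$. Since $0\le(W-w_j)_+\le m(\tau)$, and $L$ and $\delta$ are arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We can assume $d\le1$. We fix $\tau=q\alpha/2$, so that $m(\tau)=2^\alpha$, and a number $\Lambda\in(1,2^\alpha)$.

\step{Step 1: growth.} We claim that there is $M_0=M_0(p,q,d,\Lambda)$ with the following property. Suppose that
\[
\dist(x_0,\partial\Omega)\ge d/2,\qquad t_0\ge d,\qquad M:=u(x_0,t_0)\ge M_0,\qquad t_1:=t_0+\tau M^{1-p}<T .
\]
Then there is $x_1$ such that $|x_1-x_0|\le q\gamma M^{q-p}$ and $u(x_1,t_1)\ge\Lambda M$.

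If not, we take a sequence of counterexamples with $M_j\to\infty$ and rescale them by \eqref{resc}. The functions $w_j$ so obtained satisfy $w_j(0,0)=1$ and $w_j(\cdot,\tau)<\Lambda$ on $[-q\gamma,q\gamma]$. By Lemma \ref{Lgrad}, for any $\eta>0$ and $L>0$ we have, for large $j$,
\[
\partial_xw_j(x,0)\le\left(\tfrac1q+\eta\right)w_j^k(x,0)+C_\eta M_j^{-k}\qquad\text{on }[-L,0].
\]
We integrate this inequality backward from $x=0$, then let $j\to\infty$ and $\eta\to0$. This gives $\liminf w_j(x,0)\ge V(x)$ for all $x<0$. By Lemma \ref{Lkato}, $(W-w_j)_+(\cdot,\tau)\to0$ in $L^1_{loc}$. This is impossible, because $W(\cdot,\tau)>\Lambda$ on some interval with right endpoint $\sigma(\tau)\in(0,q\gamma)$.

\step{Step 2: iteration.} Let $\dist(x_0,\partial\Omega)\ge d$, $t_0\ge d$ and $M=u(x_0,t_0)$. Suppose that $M\ge M_0$ and $q\gamma M^{q-p}/(1-\Lambda^{q-p})\le d/2$. If we had
\[
T-t_0>\frac{\tau M^{1-p}}{1-\Lambda^{1-p}},
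\]
Step 1 could be repeated indefinitely. It would produce points $(x_i,t_i)$ in a compact subset of $\Omega\times(0,T)$ with $u(x_i,t_i)\ge\Lambda^iM$, which is absurd. Therefore
\[
M\le\left(\frac{q\alpha}{2(1-\Lambda^{1-p})}\right)^\alpha(T-t_0)^{-\alpha}.
\]
The constant tends to $\kappa_*$ as $\Lambda\uparrow2^\alpha$, and \eqref{rate} follows.\qed

\section{Entire solutions and universal estimates}

\subsection{Some preliminary results}

We write $x=(x_1,x')$ and consider
\begin{equation}\label{Egen}
w_t-\nu w_{x_1x_1}-\Delta_{x'}w+a\,\partial_{x_1}(w^q)=w^p .
\end{equation}
The first lemma is the usual test function estimate \cite{MP}.

\begin{lemma}\label{Ltest}
Let $w\ge0$ solve \eqref{Egen} for $|x_1|<2R_1$, $|x'|<2R_2$, $|t|<2R$. Then the mean value of $w^p$ over $\{|x_1|<R_1,\ |x'|<R_2,\ |t|<R\}$ is at most
\[
C(N,p,q)\left(R^{-p\alpha}+(a/R_1)^{p\gamma}+(\nu/R_1^2)^{p\alpha}+R_2^{-2p\alpha}\right),
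\]
where the last term is absent if $N=1$.
\end{lemma}

\begin{proof}
Multiply \eqref{Egen} by $\varphi^l$, where $\varphi$ is a cut-off function adapted to the two cylinders and $l\ge2p\gamma$. Move all derivatives onto $\varphi^l$. Then apply Young's inequality, with exponents $(p,p\alpha)$ to the linear terms and $(p/q,p\gamma)$ to the convection term.
\end{proof}

We also use the Sturm theorem \cite{An}. Let $z$ solve $z_t=z_{xx}+Bz_x+Gz$ in $[x_1,x_2]\times[t_1,t_2]$, with bounded coefficients and $z\ne0$ at $x_1$ and $x_2$. Then the number of sign changes of $z(\cdot,t)$ is nonincreasing. If moreover $B_x$ and $B_t$ are bounded, the number of zeros is finite for $t>t_1$, is nonincreasing, and drops strictly across each time at which there is a multiple zero.

Finally we need the doubling lemma \cite{Hu}, \cite[Lemma 5.1]{PQS1}, in the following form. Let $G$ be an open subset of a complete metric space, and let $F:G\to(0,\infty)$ be bounded on compact sets. If $F(P')\dist(P',\partial G)>2j$, there is $P\in G$ such that
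\[
F(P)\dist(P,\partial G)>2j,\qquad F(P)\ge F(P'),\qquad F\le2F(P)\ \text{ in }G\cap\overline B\big(P,j/F(P)\big).
\]

\subsection{The Liouville property. Proof of Theorem \ref{T2}-1}

Suppose that $u\not\equiv0$. By the strong maximum principle and uniqueness for the Cauchy problem, $u>0$ everywhere. We fix $0<\mu<u(0,0)$ and set $s=a\mu^{q-1}$.

\step{Step 1: a travelling wave with compact support.} The function $\phi(x-st)$ solves \eqref{E} if
\[
\phi''+(s-aq\phi^{q-1})\phi'+\phi^p=0 .
\]
Take $\phi(0)=\mu$ and $\phi'(0)=0$, and consider $\phi$ on the maximal interval $(y_-,y_+)$ where it is positive. Every critical point is a strict maximum, so $0$ is the only one. The function $H=\phi'+s\phi-a\phi^q$ satisfies $H'=-\phi^p$, and $H(0)=0$ by the choice of $s$. Hence $H$ has a nonzero, possibly infinite, limit at $y_\pm$.

If $y_+$ or $y_-$ were infinite, $\phi$ would have a limit there. Then $\phi'$ would have one too, necessarily $0$. So $H$ would have a finite limit, which forces $\phi\to0$ and then $H\to0$, a contradiction. Thus $y_\pm$ are finite, $\phi(y_\pm)=0$ and $\phi'(y_\pm)=H(y_\pm)\ne0$.

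\step{Step 2: decay along two sequences.} We apply Lemma \ref{Ltest} with $\nu=1$ and $R_1=(s+1)R$. Since $\gamma>\alpha$ and $p\alpha>1$,
\[
\int_{-R}^R\int_{|y|<R}u^p(y+st,t)\,dy\,dt\le CR^{2-p\alpha}=o(R)\qquad\text{as }R\to\infty .
\]
Hence there are sequences $t_j^\pm\to\pm\infty$ such that $u(\cdot+st_j^\pm,t_j^\pm)\to0$ in $L^p_{loc}(\R)$. By parabolic regularity the convergence holds in $C^1_{loc}(\R)$.

\step{Step 3: sliding.} For $\xi\in\R$ put
\[
z_\xi(y,t)=u(y+st,t)-\phi(y-\xi),\qquad y\in[\xi+y_-,\xi+y_+].
\]
This function is positive at both endpoints. As $u>0$, it solves a linear equation to which the Sturm theorem applies. By Steps 1 and 2, $z_\xi(\cdot,t_j^-)$ has exactly two zeros for large $j$. So $z_\xi(\cdot,0)$ has at most two zeros, and
\[
E_\xi=\{y:z_\xi(y,0)<0\}
\]
is an interval. It is not empty: otherwise $z_\xi\ge0$ for all $t\ge0$, which fails at $t=t_j^+$ for large $j$. It does not contain $0$, because $u(0,0)>\mu=\max\phi$.

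Consequently the sets $\{\xi:E_\xi\cap(0,\infty)\ne\emptyset\}$ and $\{\xi:E_\xi\cap(-\infty,0)\ne\emptyset\}$ are disjoint and cover $\R$. They are open, the first contains all large $\xi$, and the second all very negative $\xi$. This contradicts the connectedness of $\R$.\qed

\subsection{Universal estimates. Proof of Theorems \ref{T2}-2 and \ref{T3}}

In both cases $r=\min\{p-q,\frac{p-1}2\}$. Since $2r\alpha\le1$, the quantity $|x_1|+|x'|^{2r\alpha}+|t|^{r\alpha}$ defines a translation invariant distance on $\R^{N+1}$. With $G=\Omega\times(0,T)$, estimate \eqref{univ} follows from
\[
u^r\le C\left(1+\dist(\cdot,\partial G)^{-1}\right).
\]
Suppose that this fails for a sequence of solutions $u_j$ in cylinders $G_j$. The doubling lemma, applied to $F=\max\{u_j,1\}^r$, gives points $P_j$ such that $M_j=u_j(P_j)\to\infty$. Moreover the ball $B(P_j,jM_j^{-r})$ lies in $G_j$, and $u_j\le2^{1/r}M_j$ in this ball. The functions
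\[
w_j(x,t)=M_j^{-1}u_j\Big(P_j+\big(M_j^{-r}x_1,\ M_j^{-\frac{p-1}2}x',\ M_j^{1-p}t\big)\Big)
\]
satisfy $w_j(0,0)=1$ and $0\le w_j\le2^{1/r}$ in $B(0,j)$. They solve \eqref{Egen} with coefficients $\nu_j=M_j^{2r+1-p}$ and $a_j=aM_j^{q-p+r}$.

\step{Proof of Theorem \ref{T2}-2.} Here $\nu_j=1$, and $a_j$ tends to $a$ or to $0$. A subsequence of $w_j$ converges to a nontrivial bounded solution in $\R\times\R$. This contradicts assertion 1.\qed

\step{Proof of Theorem \ref{T3}.} Here $a_j=a$, and either $\nu_j\to0$, or $\nu_j=1$ and $\beta=\frac12$. We apply Lemma \ref{Ltest} with $R_1=R^\beta$ and $R_2=R^{1/2}$. For any compact set $K$ and all large $R$,
\[
\limsup_{j\to\infty}\iint_Kw_j^p\le CR^{\beta+\frac{N-1}2-\alpha}.
\]
The exponent is negative because $(N+1)(p-1)<2q$. Hence $w_j\to0$ in $L^p_{loc}$.

Since $q\le2$ and $w_j$ is bounded, $w_j^{q-2}\ge c$. So, wherever $\zeta=\partial_{x_1}w_j$ is positive,
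\[
\zeta_t-\nu_j\zeta_{x_1x_1}-\Delta_{x'}\zeta+aqw_j^{q-1}\zeta_{x_1}+c\zeta^2\le C\zeta .
\]
For $\Lambda$ large, independent of $j$, the function $\Lambda[(4-|x|^2)(t+1)]^{-2}$ is a strict supersolution in $\{|x|<2,\ -1<t\le0\}$. It is infinite on the parabolic boundary. Hence $\zeta(x,0)\le\Lambda$ for $|x|\le1$, and there is $\ell>0$ such that $w_j(x_1,0,0)\ge\frac12$ for $-\ell\le x_1\le0$.

Let $\psi\ge0$ be smooth, supported in $(-\ell,0)$, with integral $1$, and set $\bar w_j=\int w_j\psi(x_1)\,dx_1$. Integration by parts in $x_1$ gives $|\partial_t\bar w_j-\Delta_{x'}\bar w_j|\le C$ on compact sets. So the functions $\bar w_j$ are locally equicontinuous. They tend to $0$ in $L^1_{loc}$, whereas $\bar w_j(0,0)\ge\frac12$. This is a contradiction.\qed

\section{Asymptotics of bell-shaped solutions}

In this section $u$ is as in Theorem \ref{T4} and $M(t)=\|u(\cdot,t)\|_\infty$. By the standard local theory, $u$ is positive and smooth for $t>0$, it tends to $0$ as $|x|\to\infty$ locally uniformly in $[0,T)$, and $M(t)\to\infty$ as $t\to T$.

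Let $\mu(t)$ be a positive solution of $\mu'=\mu^p$. The difference $u-\mu$ is negative for large $|x|$ and has at most two sign changes at $t=0$. By the Sturm theorem, if it has a multiple zero at some time $t>0$, it has no zero afterwards, so that $u(\cdot,t)\le\mu(t)$. Hence every critical point of $u(\cdot,t)$ is a global maximum. As the zeros of $u-\mu$ are isolated, there is exactly one critical point $\xi(t)$. The Sturm theorem applied to $u_x$ then gives $u_{xx}(\xi(t),t)<0$.

We introduce
\[
v=\alpha u^{1-p},\qquad \uv(t)=\min_xv(x,t)=\alpha M(t)^{1-p}.
\]
Since $M'\le M^p$, the function $\uv(t)+t$ is nondecreasing, with limit $T$. Together with Theorems \ref{T1} and \ref{T2}, this gives
\begin{equation}\label{typeI}
\kappa(T-t)^{-\alpha}\le M(t)\le C(T-t)^{-\alpha}\qquad\text{for }T/2\le t<T .
\end{equation}

\subsection{Lower estimates on the slope}

We first work with the equation $u_t-\nu u_{xx}+a(u^q)_x=u^p$, in order to cover the rescaled solutions \eqref{resc} as well. In terms of $v$ it reads
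\[
v_t+b(v)v_x=\nu\left(v_{xx}-p\alpha\,v_x^2/v\right)-1,\qquad b(v)=aq(\alpha/v)^{1-\beta}.
\]
Each value $v>\uv(t)$ is taken exactly once on each side of $\xi(t)$. Let $Q_+(v,t)$ and $Q_-(v,t)$ be the corresponding values of $|v_x|$ on the right and on the left. Differentiating the equation in $x$ and substituting $v_x=\pm Q_\pm(v,t)$, we find that $Q=Q_\pm$ satisfies
\begin{equation}\label{phase}
Q_t-Q_v\pm b'(v)Q^2=\nu Q^2\left(Q_v-p\alpha\,Q/v\right)_v .
\end{equation}

\begin{lemma}\label{Lband}
Assume that $v>\uv(t)$ on the band $\mathcal B=\{(v,t):t_1\le t\le t_2,\ |v+t-\theta|\le\eta\}$. Let $\varrho>0$, and let $\omega\ge0$ satisfy $\omega\pm1>0$. Set
\[
\uQ=\frac\chi{\varrho+\omega b(v)\chi},\qquad \chi=1-\frac{(v+t-\theta)^2}{\eta^2}.
\]
Suppose that $Q_\pm>1/\varrho$ on $\mathcal B\cap\{t=t_1\}$ and that
\begin{equation}\label{small}
\nu\left|\left(\uQ_v-p\alpha\,\uQ/v\right)_v\right|<(\omega\pm1)|b'(v)|\qquad\text{on }\mathcal B .
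\end{equation}
Then $Q_\pm>\uQ$ on $\mathcal B$.
\end{lemma}

\begin{proof}
We have $\uQ<Q_\pm$ at $t=t_1$ and on the lateral sides of $\mathcal B$, where $\uQ=0$. Since $b'<0$,
\[
\uQ_t-\uQ_v\pm b'\uQ^2=-(\omega\pm1)|b'|\,\uQ^2 .
\]
By \eqref{small}, $\uQ$ is a strict subsolution of \eqref{phase} wherever it is positive. Hence there is no first contact point.
\end{proof}

We return to $\nu=1$ and set
\[
\mathcal D=\{(x,t):T/2\le t<T,\ v(x,t)+t\le T+2\}.
\]
On $\mathcal D$ the function $u$ is bounded from below. Also $\mathcal D$ contains all points with $t\ge T/2$ and $u\ge\mu_0$, where $\alpha\mu_0^{1-p}=2$.

\begin{lemma}\label{Lnondeg}
Let $0<n\le p-q$ and $2n<p-1$. There exists $c>0$, depending on $u$, such that
\begin{equation}\label{nondeg}
|u_x|\ge c\,u^{n+1}\left(1-\uv(t)/v\right)^{1/2}\qquad\text{in }\mathcal D .
\end{equation}
\end{lemma}

\begin{proof}
We set
\[
D=u^{-n}\partial_x,\qquad \zeta=D\ln u,\qquad \lambda=-D\zeta,\qquad \mathcal P=\zeta^2+\lambda_+^2 .
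\]
The function $\mathcal P$ is of class $C^1$. We shall show that it is bounded away from zero in $\mathcal D$.

\step{Step 1: the boundary of $\mathcal D$.} At $t=T/2$ we have $\mathcal P\ge c$, because the only critical point is a nondegenerate maximum. Next we apply Lemma \ref{Lband} with $t_1=T/2$, any $t_2<T$, $\theta=T+2$, $\eta=1$ and $\omega=2$. On this band $1\le v\le T+3$. So the assumptions hold for some large $\varrho$ independent of $t_2$. Hence $|u_x|\ge c$, and $\mathcal P\ge c$, on the lateral boundary $\{v+t=T+2\}$ of $\mathcal D$.

\step{Step 2: the equations for $\zeta$ and $\lambda$.} By \eqref{E},
\[
E:=\frac{u_t}u=u^{p-1}-aq\,u^{q-1+n}\zeta+u^{2n}\left((n+1)\zeta^2-\lambda\right).
\]
We have $Du=u\zeta$ and $\partial_tD=D\partial_t-nED$. Therefore $\zeta_t=DE-nE\zeta$, that is
\[
\zeta_t=(p-1-n)u^{p-1}\zeta+aq\,u^{q-1+n}\left(\lambda-(q-1)\zeta^2\right)+u^{2n}\left(-D\lambda-(3n+2)\zeta\lambda+n(n+1)\zeta^3\right).
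\]
Likewise $\lambda_t=-D\zeta_t-nE\lambda$. Put $\mathcal L=\partial_t-u^{2n}D^2+aq\,u^{q-1+n}D$. In $\mathcal D$ we have $u^{q-1+n}+u^{2n}\le Cu^{p-1}$. So, at the points of $\mathcal D$ where $|\zeta|,|\lambda|\le1$,
\begin{equation}\label{sys}
\begin{aligned}
\mathcal L\zeta&=(p-1-n)u^{p-1}\zeta+O\left(u^{p-1}(\zeta^2+\lambda^2)\right),\\
\mathcal L\lambda&=(p-1-2n)u^{p-1}\lambda+(5n+2)u^{2n}\zeta D\lambda+O\left(u^{p-1}(\zeta^2+\lambda^2)\right).
\end{aligned}
\end{equation}

\step{Step 3: a minimum principle.} Choose $K>0$ such that $\frac12(p-1-2n)u^{p-1}-u^{2n}\ge-K$ for all $u>0$. We claim that $\mathcal P>\delta^2e^{-4Kt}$ in $\mathcal D$ if $\delta\in(0,1)$ is small.

The set $\mathcal D\cap\{t\le t_2\}$ is compact for $t_2<T$. So if the claim fails, Step 1 shows that there is a first contact point, and that it is interior. At this point $\mathcal P(\cdot,t)$ has a local minimum, $\mathcal P\le\delta^2$, and
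\begin{equation}\label{first}
\mathcal P_t\le-4K\mathcal P .
\end{equation}

Assume first that $\lambda>0$ there. Then $D\mathcal P=0$ gives $D\lambda=\zeta$, so that $(D\zeta)^2+(D\lambda)^2=\mathcal P$. By \eqref{sys}, for $\delta$ small,
\[
\tfrac12\mathcal P_t\ge\tfrac12\mathcal L\mathcal P=\zeta\mathcal L\zeta+\lambda\mathcal L\lambda-u^{2n}\mathcal P\ge\left((p-1-2n-C\delta)u^{p-1}-u^{2n}\right)\mathcal P\ge-K\mathcal P .
\]

Assume next that $\lambda\le0$. Then $\zeta\ne0$, and $D\mathcal P=-2\zeta\lambda=0$ gives $\lambda=0$. Moreover $\zeta D^2\zeta\ge0$. Otherwise $\zeta^2$ would have a strict local maximum and $\lambda$ would change sign; on the side where $\lambda<0$, the function $\mathcal P=\zeta^2$ would then lie below its minimum. Hence
\[
\tfrac12\mathcal P_t=\zeta\mathcal L\zeta+u^{2n}\zeta D^2\zeta\ge(p-1-n-C\delta)u^{p-1}\mathcal P\ge0 .
\]
Both cases contradict \eqref{first}. As $T<\infty$, we conclude that $\mathcal P\ge\delta_1^2$ in $\mathcal D$ for some $\delta_1>0$.

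\step{Step 4: integration.} Fix $t$. On each side of $\xi(t)$, regard $Y=\zeta^2$ as a function of $\ell=\ln(M(t)/u)$. Then $Y(0)=0$ and $Y'=2\lambda$. By Step 3, $Y'\ge\delta_1$ whenever $Y\le\delta_1^2/2$. Hence $Y\ge\min\{\delta_1^2/2,\delta_1\ell\}$. Since $\ell=\alpha\ln(v/\uv)\ge\alpha(1-\uv/v)$, this proves \eqref{nondeg}.
\end{proof}

For $t\ge T/2$ and $\mu_0\le\mu\le M(t)$, let $X_-(\mu,t)\le\xi(t)\le X_+(\mu,t)$ be the points where $u(\cdot,t)=\mu$. Since $\uv/v=(u/M)^{p-1}$, estimate \eqref{nondeg} gives
\begin{equation}\label{width}
|X_\pm(\mu,t)-\xi(t)|=\int_\mu^{M(t)}\frac{du}{|u_x|}\le C\mu^{-n}.
\end{equation}
Moreover, for $0<\eta<\frac12$, the values $u\ge(1-\eta)M(t)$ contribute at most $C\sqrt\eta\,\mu^{-n}$ to this integral.

\subsection{Single point blow-up. Proof of Theorem \ref{T4}-1}

Fix $n$ as in Lemma \ref{Lnondeg}. Let $\tau=T-t_1$ be small, and put $\ell=\tau^{n\alpha}$. Let $\mu$ solve $\mu'=\mu^p$ with $\mu(T)=\frac\kappa2\tau^{-\alpha}$. Then $\mu(t_1)=c\tau^{-\alpha}$, and by \eqref{typeI} and \eqref{width} the function $z=u-\mu$ satisfies
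\[
z(\cdot,t_1)\le C\tau^{-\alpha},\qquad z(x,t_1)\le0\quad\text{for }|x-\xi(t_1)|\ge C\ell .
\]
On $[t_1,t_1+\tau/2]$ it solves $z_t-z_{xx}+Bz_x=Gz$, with $|B|\le C\tau^{-(q-1)\alpha}\le C\ell/\tau$ and $0\le G\le C/\tau$. Also $\ell^{-2}\le\tau^{-1}$. So, for $C_1$ large, the two functions
\[
C_1\tau^{-\alpha}\exp\left(C_1\frac{t-t_1}\tau\pm\frac{x-\xi(t_1)}\ell\right)
\]
are supersolutions which dominate $z$ at $t=t_1$. Hence $z\le C\tau^{-\alpha}e^{-|x-\xi(t_1)|/\ell}$ on this time interval.

On the other hand $z(\xi(t),t)\ge\frac\kappa2\tau^{-\alpha}$ by \eqref{typeI}. Therefore $|\xi(t)-\xi(t_1)|\le C\tau^{n\alpha}$ for $t_1\le t\le t_1+\tau/2$. Summing over dyadic values of $\tau$, we see that $\xi(t)$ has a limit $x_*$ as $t\to T$, which is a blow-up point. By \eqref{width},
\[
u(x,t)\le\mu_0+C|x-\xi(t)|^{-1/n},
\]
so there is no other one.\qed

\subsection{The shock profile. Proof of Theorem \ref{T4}-2}

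From now on $a=1$ and $q>\frac{p+1}2$. We can take $n=p-q$, so that $\zeta=u^{-k}u_x$ and $Q_\pm=u^{1-q}|\zeta|$. Estimate \eqref{nondeg} becomes
\begin{equation}\label{nondeg2}
Q_\pm\ge c\,v^{\frac12-\beta}\left(v-\uv(t)\right)^{1/2}.
\end{equation}
Both $\zeta$ and this inequality are invariant under \eqref{resc}.

\step{Step 1: the slope below the maximum.} Fix $\eta\in(0,\frac12)$, and let $(x_j,t_j)$ satisfy
\[
M_j:=u(x_j,t_j)\to\infty,\qquad M_j\le(1-\eta)M(t_j).
\]
We claim that $\zeta(x_j,t_j)\to\frac1q$ if $x_j<\xi(t_j)$ for all $j$, and that $\zeta(x_j,t_j)\to-\infty$ if $x_j>\xi(t_j)$ for all $j$.

We rescale by \eqref{resc} at $(x_j,t_j)$ with $M=M_j$, and keep the notations $v$, $\uv$, $Q_\pm$ for the rescaled solution. Then $v(0,0)=\alpha$. With $2\eta'=\alpha(1-(1-\eta)^{p-1})$, we have
\[
\uv(t)+t\le\uv(0)\le\alpha-2\eta'\qquad\text{for }t\le0 .
\]
Consider the band $\mathcal B=\{-L\le t\le0,\ |v+t-\alpha|\le\eta'\}$. On it $v-\uv(t)\ge\eta'$. For fixed $L$ and large $j$, it corresponds to points of $\mathcal D$. At $t=-L$ we have $v\ge L$, hence $Q_\pm\ge c\sqrt{\eta'}\,L^{\frac12-\beta}$ by \eqref{nondeg2}.

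Let $\varrho>0$. Since $\beta<\frac12$, we can fix $L$ so that $Q_\pm>1/\varrho$ at $t=-L$. Take $\omega=1+\varrho$ for $Q_-$ and $\omega=0$ for $Q_+$. As $\nu_j\to0$, condition \eqref{small} holds for large $j$. Lemma \ref{Lband}, at the point $(v,t)=(\alpha,0)$, gives
\[
|\zeta(x_j,t_j)|\ge(\varrho+\omega q)^{-1}.
\]
Since $\varrho$ is arbitrary, and $\limsup\zeta(x_j,t_j)\le\frac1q$ by Lemma \ref{Lgrad}, the claim follows.

We insert this information into \eqref{width} and then let $\eta\to0$. As $\mu\to\infty$, uniformly over all $t$ with $M(t)\ge\mu$, we obtain
\begin{equation}\label{X}
\xi(t)-X_-(\mu,t)=q\gamma\left(\mu^{q-p}-M(t)^{q-p}\right)+o(\mu^{q-p}),\qquad X_+(\mu,t)-\xi(t)=o(\mu^{q-p}).
\end{equation}
As $u(\cdot,t)$ is monotone on each side of $\xi(t)$, this implies that, for every $\delta>0$,
\begin{equation}\label{shape}
M(t)^{-1}u\left(\xi(t)+M(t)^{q-p}y,t\right)\to W(y,0)\qquad\text{as }t\to T,\ \text{uniformly for }|y|\ge\delta .
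\end{equation}

\step{Step 2: the motion of the shock.} Let $t_j\to T$, and rescale by \eqref{resc} at $(\xi(t_j),t_j)$ with $M=M(t_j)$. Put $\tau=\alpha/2$. By comparison with the ordinary differential equation, $w_j$ exists and is at most $2^\alpha$ on $\R\times[0,\tau]$. Let $\varphi(x)=e^{-\sqrt{1+x^2}}$. By \eqref{shape} and Lemma \ref{Lkato},
\[
\int(W-w_j)_+\varphi\,dx\to0\qquad\text{uniformly on }[0,\tau].
\]
We test \eqref{Enu} and \eqref{BL} with $\varphi$ and use \eqref{shape} again. This gives
\[
\int(w_j-W)(\cdot,t)\,\varphi\,dx\le o(1)+C\int_0^t\!\!\int|w_j-W|\,\varphi\,dx\,ds .
\]
Since $|w_j-W|=(w_j-W)+2(W-w_j)_+$, Gronwall's lemma shows that $w_j(\cdot,\tau)\to W(\cdot,\tau)$ in $L^1_{loc}$.

Let $m_j$ be the maximum of $w_j(\cdot,\tau)$ and $y_j$ the point where it is attained. Then $1\le m_j\le2^\alpha$ for large $j$. By \eqref{shape}, applied at the later time,
\[
w_j(y,\tau)-m_jW\left(m_j^{p-q}(y-y_j),0\right)\to0\qquad\text{in }L^1_{loc}.
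\]
But $W(y,\tau)=m(\tau)W\left(m(\tau)^{p-q}(y-\sigma(\tau)),0\right)$. Hence $m_j\to m(\tau)$ and $y_j\to\sigma(\tau)$.

Now set
\[
t'=t+\tau M(t)^{1-p},\qquad \Theta(t)=t+q\alpha M(t)^{1-p},\qquad \Xi(t)=\xi(t)+q\gamma M(t)^{q-p}.
\]
We have $\tau+q\alpha\,m(\tau)^{1-p}=q\alpha$ and $\sigma(\tau)+q\gamma\,m(\tau)^{q-p}=q\gamma$. So we have proved that, as $t\to T$,
\[
\frac{M(t')}{M(t)}\to m(\tau)>1,\qquad \Theta(t')-\Theta(t)=o\left(M(t)^{1-p}\right),\qquad \Xi(t')-\Xi(t)=o\left(M(t)^{q-p}\right).
\]
Along the iterates of the map $t\mapsto t'$ the maximum grows geometrically. Hence these iterates tend to $T$, while $\Theta\to T$ and $\Xi\to x_*$. Summing the geometric series, we get
\begin{equation}\label{law}
T-t\sim q\alpha M(t)^{1-p},\qquad x_*-\xi(t)\sim q\gamma M(t)^{q-p}.
\end{equation}
The first relation is 2-(i). With \eqref{shape}, the two relations give 2-(ii). By \eqref{X} and \eqref{law}, $x_*-X_-(\mu,t)\sim q\gamma\mu^{q-p}$ as $\mu\to\infty$, uniformly in $t$. The limit $u(x,T)$ exists for $x\ne x_*$ by parabolic regularity, and 2-(iii) follows by letting $t\to T$.

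\step{Step 3: boundedness ahead of the shock.} We take $x_*=0$ and now write $\tau=T-t$. Put $\rho=y_*/4$. Let $\epsilon\in(0,1)$ satisfy $q\epsilon^{q-1}\le\rho\beta/2$. By 2-(ii) and monotonicity, if $t_1$ is close to $T$, then
\[
u\le\epsilon\tau^{-\alpha}\qquad\text{in }\mathcal G=\{x\ge-2\rho\tau^\beta,\ t_1\le t<T\}.
\]
In $\mathcal G$ the drift $B=qu^{q-1}$ thus satisfies $0\le B\le\frac12\rho\beta\tau^{\beta-1}$. Set
\[
Z=\Big(-\frac x{\rho\tau^\beta}-1\Big)_+\in[0,1],\qquad \phi=\tau^{-\alpha}Z^l ,
\]
where $l\ge3$ is so large that $l\beta/2\ge2^p+1$ and $(l-1)(1-2\beta)\ge\alpha+1$. Where $Z>0$ we have $Z_t+BZ_x\ge\beta/(2\tau)$. Therefore
\[
\phi_t-\phi_{xx}+B\phi_x-2^p\phi^p\ge\tau^{-\alpha-1}\left(Z^{l-1}-l^2\rho^{-2}\tau^{1-2\beta}Z^{l-2}\right)\ge-C\tau^{(l-1)(1-2\beta)-\alpha-1}\ge-C_2,
\]
with $C_2$ independent of $\epsilon$ and $t_1$.

Let $\mu$ solve $\mu'=2^p\mu^p+C_2$ with $\mu(t_1)=\epsilon(T-t_1)^{-\alpha}$. If we choose first $\epsilon$ and then $T-t_1$ small enough, $\mu$ stays bounded on $[t_1,T]$. The function $\bar u=\phi+\mu$ satisfies $\bar u_t-\bar u_{xx}+B\bar u_x\ge\bar u^p$ in $\mathcal G$. It dominates $u$ at $t=t_1$, on the curve $x=-2\rho\tau^\beta$, where $Z=1$, and at infinity. Hence $u\le\bar u$ in $\mathcal G$. In particular $u\le\mu(T)$ for $x\ge-\rho\tau^\beta$ and $t\ge t_1$, which proves 2-(iv).\qed

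\medskip\noindent{\it Remark.} For the Burgers equation $u_t-u_{xx}+(u^2)_x=u^p$ with $2<p<3$, Theorem \ref{T4} gives
\[
\|u(\cdot,t)\|_\infty\sim\left(\frac2{(p-1)(T-t)}\right)^{\frac1{p-1}},\qquad u(x,T)\sim\left(\frac2{(p-2)(x_*-x)}\right)^{\frac1{p-2}}\quad\text{as }x\uparrow x_* .
\]
For $p=3$ we obtain the type I rate and single point blow-up, but we do not identify the profile.

\end{document}
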